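\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\Gal}{{\operatorname{Gal}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\Out}{{\operatorname{Out}}}

\begin{document}

\title{When $p$-regular orbits force a regular orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D10, 20C20}

\begin{abstract}
Zhang asked whether an irreducible solvable linear group over a finite field must have a regular orbit once it has a $p$-regular orbit for each prime $p$. Keller and Yang showed that this is false in general, but true when the group order and the characteristic are odd. We determine all sets of primes $\pi$ and all fields $\FF_q$ such that the answer is yes for every solvable $\pi$-group over $\FF_q$. For $q\neq 2,16$ and $|\pi|\geq 2$, the condition is that some prime divisor of $q-1$ lies outside $\pi$. The positive results hold for completely reducible modules of mixed characteristic. Outside one explicit family they take a stronger form: the largest orbit size is a multiple of every orbit size.
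\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that a finite group $G$ acts faithfully on a finite vector space $V$. The orbit of $v\in V$ is called regular if $\bC_G(v)=1$, and $p$-regular if the prime $p$ does not divide $|\bC_G(v)|$. Zhang asked whether a solvable irreducible group with a $p$-regular orbit for each $p$ necessarily has a regular orbit; see \cite{KY} for the history. Keller and Yang \cite{KY} gave the following counterexamples, the last of which is due to Wolf.
\begin{enumerate}
\item The group $Z_3\wr Z_5$ on $\FF_2^{10}$.
\item A primitive group of order $2^7\cdot 3^2$ on $\FF_7^4$.
\item The groups $\FF_q^\times\wr Z_m$ on $\FF_q^m$, where $q>2$, $m>1$ and $\gcd(q-1,m)=1$.
\end{enumerate}
Their main theorem says that the answer is yes if $|G|$ and $|V|$ are both odd. They also asked whether it is yes for subgroups of odd order of a direct product of semilinear groups in odd characteristic, and whether oddness can be relaxed in that setting \cite[Remark 3.2]{KY}.

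In this paper we find the exact conditions on the field and on the prime divisors of $|G|$ under which Zhang's question has a positive answer. Let $\pi$ be a set of primes and $q$ a prime power. We call $(\pi,q)$ \emph{exceptional} if $|\pi|\geq2$ and one of the following holds.
\begin{enumerate}
\item[(E1)] $q>2$, and all prime divisors of $q-1$ lie in $\pi$.
\item[(E2)] $q=16$ and $\{2,3\}\subseteq\pi$.
\item[(E3)] $q=2$, and for some prime $m$ all prime divisors of $2^m-1$ lie in $\pi$.
\item[(E4)] $q=2$, $2\in\pi$, and for some prime $m\in\pi$ the $\pi'$-part of $2^m-1$ is $2m+1$.
\end{enumerate}
The three examples above fall under (E3), (E1) and (E1). The set $\pi=\{2,11,89\}$ satisfies (E4) but not (E3).

\begin{theorem}\label{thmA}
For a set of primes $\pi$ and a prime power $q$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every solvable irreducible $\pi$-subgroup of any $\GL_n(q)$ that has a $p$-regular orbit for each prime $p$ has a regular orbit.
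\item[(b)] The same is true with ``completely reducible'' in place of ``irreducible''.
\item[(c)] The pair $(\pi,q)$ is not exceptional.
\end{enumerate}
\end{theorem}

The positive half comes from the next result, in which the field may vary from one summand to another.

\begin{theorem}\label{thmB}
Let $G$ be a finite solvable $\pi$-group acting faithfully on $V=V_1\oplus\dots\oplus V_t$, where $V_j$ is an irreducible $\FF_{q_j}G$-module and no pair $(\pi,q_j)$ is exceptional.
\begin{enumerate}
\item[(a)] If $G$ has a $p$-regular orbit on $V$ for each prime $p$, then it has a regular orbit on $V$.
\item[(b)] Suppose that $\{2,5\}\not\subseteq\pi$ or that all $q_j>2$. Then there is $v\in V$ such that $|w^G|$ divides $|v^G|$ for all $w\in V$.
\end{enumerate}
\end{theorem}

The extra hypothesis in (b) is necessary (Example \ref{ex4}), so the pairs $(\pi,q)$ for which the divisibility statement always holds are also determined. If $q$ is odd and $2\notin\pi$, then $(\pi,q)$ is not exceptional. Thus the theorem of Keller and Yang is contained in the following special case.

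\begin{cor}\label{corC}
Let a group $G$ of odd order act faithfully and completely reducibly on a module $V$ of odd order, possibly of mixed characteristic. Then the largest orbit size of $G$ on $V$ is a multiple of every orbit size.
\end{cor}

Theorem \ref{thmB} also covers many groups of even order, such as all solvable $3'$-groups over $\FF_q$ with $q\equiv1\pmod 3$, all $\{2,3\}$-groups over $\FF_{11}$, and all $\{2,5\}$-groups over $\FF_2$. Along the way, Theorem \ref{semilinear} answers the questions in \cite[Remark 3.2]{KY} on products of semilinear groups, with no parity assumption. Keller and Yang have written a sequel \cite{KY2} on related questions, which we have not been able to consult. We therefore claim no priority for what Corollary \ref{corC} and Theorem \ref{semilinear} say about regular orbits.

The outline of the proof is taken from \cite{KY}: one first treats the subgroup fixing all blocks of imprimitivity, and then modifies the components of a vector so that the blocks cannot be permuted. In \cite{KY} the second step uses signs and Gluck's theorem \cite{Gluck}. We use roots of unity, or a substitute for them over $\FF_2$, together with a theorem of Halasi and Podoski \cite{HP}. For primitive groups we rely on the computer-assisted classification of Holt and Yang \cite{HY}. For Corollary \ref{corC} alone, \cite[Lemma 2.1]{Esp} can be used instead. The examples that prove sharpness are in the Appendix.

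\section{Notation and Lemmas}\label{sec:lemmas}

All groups and modules are finite. We use the following notation.
\begin{enumerate}
\item $W^\#=W\setminus\{0\}$, and $n_\pi$ is the $\pi$-part of the integer $n$.
\item For a finite field $W$, $\Gamma(W)$ is the group of maps $x\mapsto ax^\sigma$ with $a\in W^\times$ and $\sigma$ in the group $\Gal(W)$ of all field automorphisms. The subgroup of multiplications is $\Gamma_0(W)$. A group $H\leq\GL(W)$ is \emph{semilinear} if the additive group $W$ can be identified with a field so that $H\leq\Gamma(W)$.
\item $H\leq\GL(W)$ is \emph{tame} if for each $w\in W$ there is $u\in W^\#$ such that $\bC_H(u)$ is a $2$-subgroup of $\bC_H(w)$. A group with a regular orbit is tame.
\item $H\leq\GL(W)$ is \emph{$\ell$-flexible} if there is an $H$-invariant map $\gamma\colon W^\#\to\{1,\dots,\ell\}$ with the following property: for each $w\in W^\#$ and each $j\in\{1,\dots,\ell\}$ there is $u\in W^\#$ with $\gamma(u)=j$ and $\bC_H(u)\leq\bC_H(w)$.
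\end{enumerate}

\begin{lemma}\label{colour}
Let $S$ be a solvable permutation group on $\Omega$, and let $\ell$ be a prime not dividing $|S|$. Then some map $\Omega\to\{1,\dots,\ell\}$ has trivial stabilizer in $S$.
\end{lemma}
\begin{proof}
See \cite[Theorem 2.3]{HP}. The case $\ell=2$ is due to Gluck \cite{Gluck}.
\end{proof}

\begin{lemma}\label{affine}
Let an abelian group $A$ act by affine maps on an abelian group $M$. Then there is $y\in M$ such that $|\bC_A(y)|$ divides $|\bC_A(x)|$ for all $x\in M$.
\end{lemma}
\begin{proof}
The action is the product of affine actions on the Sylow subgroups $M_r$ of $M$. For each prime $r$ choose $x^{(r)}\in M$ with $|\bC_A(x^{(r)})|_r$ minimal, and let $x_r$ be its component in $M_r$.

Fix $r$ and write $A=A_r\times B$ with $A_r$ the Sylow $r$-subgroup. By averaging, $B$ has a fixed point on $M_r$. Taking this point as the origin, we may assume that $B$ acts by automorphisms. For $b\in B$ we have $M_r=\bC_{M_r}(b)\oplus[M_r,b]$. Applying this to all $b\in B$ in turn, we get
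\[M_r=\bC_{M_r}(B)\oplus L_1\oplus\dots\oplus L_k,\qquad L_j\neq0,\]
where each $b\in B$ is trivial or fixed point free on each $L_j$, and all summands are invariant under the automorphisms commuting with $B$. An element of $A$ commutes with $B$. So its linear part preserves the summands, and its translation part lies in $\bC_{M_r}(B)$. Hence $A$ acts componentwise and fixes the zero of each $L_j$.

Form $y_r$ from $x_r$ by replacing each zero component in some $L_j$ by a nonzero one. Then $\bC_A(y_r)\leq\bC_A(x_r)$, and $\bC_B(y_r)$ acts trivially on $M_r$.

Let $y=(y_r)_r$. A $p$-element of $\bC_A(y)$ fixes $x_p$ and acts trivially on $M_r$ for all $r\neq p$. It therefore fixes $x^{(p)}$, and the lemma follows.
\end{proof}

Next we recall what is known about primitive groups. Let $X$ be a solvable group acting faithfully, irreducibly and quasi-primitively on a vector space $W$ over a prime field. If $X$ is supersolvable, and in particular if it is metacyclic, then it has a self-centralizing abelian normal subgroup and so is semilinear \cite[Theorem 2.1 and Lemma 2.2]{MW}. In general, by \cite[Theorem 2.1]{YVV}, all abelian normal subgroups of $X$ are cyclic and there are normal subgroups $U\leq F\leq A$ with the following properties.
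\begin{enumerate}
\item[(i)] $U$ is cyclic, $A=\bC_X(U)$, $X/A$ is cyclic, and $\bC_X(F)\leq F$.
\item[(ii)] $F=EU$ is a central product, where $E$ is a direct product of extraspecial groups and $E\cap U=\bZ(E)$. We write $|F:U|=e^2$. The integer $e$ is prime to $|W|$.
\item[(iii)] $F/U$ is a completely reducible $X$-module, on which $A/F$ acts faithfully and symplectically.
\item[(iv)] $U$ spans a field, of order $k$ say, and $|W|=k^{eb}$ for an integer $b$.
\end{enumerate}
The next statement is a consequence of the classification in \cite[Table 4.1]{HY}, which completes the work in \cite{Yang1,Yang2,YVV}.

\begin{theorem}[Holt, Yang]\label{HY}
Suppose that $X$ is not metacyclic and has no regular orbit on $W$. Then $b=1$ or $k=3$, and one of the following holds:
\begin{itemize}
\item $e=2$ and $k\in\{3,5,7,9,11,13,17,19,25,27,49,81\}$;
\item $e=3$ and $k\in\{4,7,13,16,19,25\}$;
\item $e=4$ and $k\in\{3,5,7,9,11,13,17,25\}$;
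\item $e\in\{8,16\}$ and $k\in\{3,5\}$;
\item $e=9$ and $k=4$.
\end{itemize}
\end{theorem}

\begin{prop}\label{bigfield}
Let $H\leq\GL(W)$ be solvable, irreducible and primitive over $\FF_q$. Let $\ell$ be a prime dividing $q-1$ but not $|H|$. If $q=16$, assume that $6\nmid|H|$. Then $H$ is $\ell$-flexible, and $H$ is semilinear or tame.
\end{prop}
\begin{proof}
Let $\zeta\in\FF_q^\times$ have order $\ell$, and let $w\in W^\#$. An element of $H$ sending $w$ to $\zeta w$ would have order divisible by $\ell$. So $\langle\zeta\rangle$ permutes the $H$-orbits on $W^\#$ in cycles of length $\ell$. Choose $\gamma$ to take all $\ell$ values on each cycle. As $\bC_H(\zeta w)=\bC_H(w)$, this shows that $H$ is $\ell$-flexible.

Now assume that $H$ is not semilinear and has no regular orbit. The same is then true of $X=\FF_q^\times H$. This group is irreducible and quasi-primitive over the prime field, since it contains the scalars and since an irreducible module over $\FF_q$ is homogeneous over the prime field. So $X$ is not supersolvable, and Theorem \ref{HY} applies. By (i) and (ii) we have $\FF_q^\times\leq\bZ(F)=U$. Hence $k$ is a power of $q$, and $|X:U|$ divides $|H|$. In particular $\ell\nmid e$.

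If $e=2$ and $3\nmid|X:U|$, or if $e=3$ and $2\nmid|X:U|$, then $X$ acts on $F/U$ as an $e$-group and $|A:F|\leq e$. This would make $X$ supersolvable. So for $e\in\{2,3\}$ we have $6\mid|H|$ and $\ell\geq5$. Since $\ell\mid q-1$, the list in Theorem \ref{HY} gives $k=q$ and $b=1$, and leaves only
\[e=2,\ q\in\{11,27,81\};\qquad e=3,\ q=16;\qquad e=4,\ q\in\{7,11,13,25\}.\]
The middle case is excluded by hypothesis. In the others $U=\FF_q^\times$, $A=X$ and $\dim_{\FF_q}W=e$. Write bars for images modulo $U$. As $X$ has no regular orbit, every point of the projective space of $W$ is fixed by a subgroup of prime order of $\overline X$.

\smallskip
\emph{Case 1: $e=2$.} Here $\overline X$ is $A_4$ or $S_4$. It has at most $13$ subgroups of prime order, and each fixes at most two points. So $q+1\leq26$, whence $q=11$ and $H$ is a $\{2,3\}$-group. For $w\neq0$ the $11'$-group $\bC_H(w)$ acts faithfully on $W/\langle w\rangle$, so its order is at most $2$. Thus $H$ is tame.

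\smallskip
\emph{Case 2: $e=4$ and $q\in\{7,13,25\}$.} We show that this does not occur. Here $\ell=3$, so $X/F$ is a solvable $3'$-subgroup of $\Sp_4(2)\cong S_6$. It is not a $2$-group, as $X$ is not nilpotent. Hence it lies in a Frobenius group of order $20$, and $X$ has an element $x$ of order $5$, which is irreducible on $\overline F$. By the Frattini argument, the normalizer of $\langle\bar x\rangle$ in $\overline X$ complements $\overline F$. An involution inverting $\bar x$ acts on $\overline F\cong\FF_{16}$ with four fixed points, so its coset modulo $\overline F$ contains four involutions, all conjugate.

Thus the subgroups of prime order of $\overline X$ are the $15$ in $\overline F$, the $16$ conjugates of $\langle\bar x\rangle$, and at most $20$ generated by \emph{outer} involutions. Each outer involution inverts a conjugate of $\bar x$. An element of $F\setminus U$ is conjugate to its negative, so it fixes $0$ or $2(q+1)$ points.

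Let $q=25$. Then $x$ is unipotent. Two distinct conjugates of $\langle\bar x\rangle$ generate a group containing $\overline F$, which fixes no point. So $\dim\bC_W(x)\leq2$, and $x$ fixes at most $26$ points. An involution fixes at most $652$ points. The total is at most $15\cdot52+16\cdot26+20\cdot652=14236$, but there are $16276$ points.

Let $q\in\{7,13\}$. Then $q$ has order $4$ modulo $5$, so $x$ fixes no point. An outer involution and one of its conjugates generate a group containing a conjugate of $\bar x$. It therefore has no eigenspace of dimension $3$, and fixes at most $2(q+1)$ points. For $q=13$ the total is at most $35\cdot28=980$, but there are $2380$ points.

For $q=7$ we have $F=E\times Z_3$, and $E$ is of minus type since it has an automorphism of order $5$. Five involutions of $\overline F$ lift to involutions of $E$. The other ten lift to elements with square $-1$, and these fix no point. The total is at most $(5+20)\cdot16=400$, which is the number of points. So there are $20$ outer involutions, each fixes $16$ points, and all the fixed sets are disjoint. Lift an outer involution to $t\in X$ with $t^2=1$. It permutes the five distinguished involutions of $\overline F$, so there is a noncentral involution $z\in E$ with $z^t=\pm z$. If $z^t=z$, then $t$ and $z$ have a common eigenvector. If $z^t=-z$, then $(tz)^2=-1$, and the outer involution $\bar t\bar z$ fixes no point. Both are contradictions.

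\smallskip
\emph{Case 3: $e=4$ and $q=11$.} Here $\ell=5$ and $F=E\times Z_5$, so $E\unlhd X$. Suppose that $E$ is of minus type. The $5'$-group $\overline X$ has an orbit of length $1$ or $2$ on the five nonzero singular vectors of $\overline F$. An orbit of length $1$ gives a normal four-subgroup of $X$, which is impossible. An orbit of length $2$ spans a submodule that is not completely reducible, contrary to (iii). So $E$ is of plus type.

Let $R$ be the Weyl group of type $F_4$. We let it act on $\FF_{11}^4$ by reducing the roots $\pm\varepsilon_i$, $\pm\varepsilon_i\pm\varepsilon_j$, $\frac12(\pm1,\pm1,\pm1,\pm1)$ modulo $11$. The group $\bO_2(R)$ is extraspecial of plus type, of order $32$ and index $36$. After conjugation we may thus assume that $E=\bO_2(R)$. Let $M$ be the normalizer of $E$ in $\GL_4(11)$. Then $H\leq M$, and $M/EU$ embeds in $\Out(E)\cong S_3\wr Z_2$. So $RU=R\times Z_5$ has index at most $2$ in $M$, we have $R\unlhd M$, and $H$ is a $\{2,3\}$-group.

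By averaging, any $w\in W$ lifts to a vector in $\ZZ[1/6]^4$ with the same stabilizer in $R$. Hence $\bC_R(w)$ is generated by reflections. Modulo $11$, each of $(0,1,2,4)$ and $(1,1,2,3)$ is orthogonal to exactly one pair of roots, short for the first vector and long for the second. So for every reflection $t\in R$ there is $u\in W^\#$ with $\bC_R(u)=\langle t\rangle$.

We claim that $\bC_H(u)\leq\langle t\rangle$. Since $H\cap RU\leq R$, there is otherwise an element of $M\setminus RU$ fixing $u$, and it centralizes $t$. Then $M/EU\cong S_3\wr Z_2$ and $M$ normalizes $\langle t^R\rangle$. The latter is a Weyl group of type $D_4$, and contains $E$ with index $6$. This gives a normal subgroup of order $3$ in $S_3\wr Z_2$, but there is none. The claim follows.

Finally, let $w\in W$. If $w\neq0$ and $\bC_H(w)$ is a $2$-group, take $u=w$. Otherwise $\bC_R(w)\neq1$, so $w$ is fixed by a reflection $t$. The corresponding $u$ satisfies $\bC_H(u)\leq\langle t\rangle\cap H\leq\bC_H(w)$. So $H$ is tame.
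\end{proof}

Given $\pi$, we call $H\leq\GL(W)$ \emph{special} if $H$ is semilinear, $2\in\pi$, $|W|=2^n$ with $4\mid n$, and $(2^n-1)_{\pi'}=3$. This forces $\{2,5\}\subseteq\pi$.

\begin{prop}\label{twofield}
Suppose that $|\pi|\geq2$ and that $(\pi,2)$ is not exceptional. Put $\ell=3$ if $2\in\pi$, and $\ell=2$ otherwise. Then $\ell\notin\pi$. If $1\neq H\leq\GL(W)$ is a solvable, irreducible, primitive $\pi$-group over $\FF_2$, then $H$ is semilinear or tame, and $H$ is $\ell$-flexible or special.
\end{prop}
\begin{proof}
As (E3) fails, $(2^a-1)_{\pi'}\geq3$ for all $a\geq2$. In particular $3\notin\pi$, and so $\ell\notin\pi$.

Suppose first that $H$ is not semilinear. A nontrivial abelian normal subgroup of $H$ acts homogeneously, so it spans a field of order $2^a$ with $a\geq2$. The multiplicative group $Z$ of this field is normalized by $H$. The group $X=ZH$ is solvable and primitive, and is not semilinear. Its invariant $e$ is odd, and $3\nmid e$ because its Sylow $3$-subgroups are cyclic. By Theorem \ref{HY}, $X$ has a regular orbit. This orbit splits into $|X:H|\geq(2^a-1)_{\pi'}\geq3$ regular orbits of $H$. So $H$ is tame and $\ell$-flexible.

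Now let $H\leq\Gamma(W)$ with $W=\FF_{2^n}$. Since $H$ is a nontrivial irreducible $3'$-group, $n\geq3$. Write $W^\times=T\times Y$, where $T$ is a $\pi$-group and $Y$ is a $\pi'$-group of order $k>1$. By Hall's theorem we may assume that $H\leq T\rtimes\Gal(W)$. Then $H$ acts componentwise on $T\times Y$. On $Y$ it induces a $\pi$-subgroup $D$ of $\langle2\rangle\leq(\ZZ/k\ZZ)^\times$. Replacing the $Y$-component of a vector by a point in a regular $D$-orbit can only shrink its stabilizer. So $H$ is $\ell$-flexible as soon as $D$ has $\ell$ regular orbits on $Y$.

The generators of $Y$ form $\varphi(k)/|D|$ regular orbits. If $2\notin\pi$, this number is even and we are done. So let $2\in\pi$.

Suppose that $n$ has an odd prime divisor $m$. Then $k_m=(2^m-1)_{\pi'}>1$ divides $k$, and $\varphi(k)/|D|$ is at least the index of the image of $D$ in $(\ZZ/k_m\ZZ)^\times$. This image has order $1$ or $m$, and the latter only if $m\in\pi$. All prime divisors of $k_m$ are congruent to $1$ modulo $2m$. Hence $\varphi(k_m)$ is a multiple of $2m$, and equals $2m$ only if $k_m=2m+1$. As (E4) fails, the index is at least $3$.

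Finally, let $n\geq4$ be a power of $2$. Then $k=3k'$ with $3\nmid k'$. If $k'=1$, then $H$ is special. If $k'>1$, then $2$ has even order modulo $k'$, so $D$ acts faithfully on the subgroup of order $k'$ of $Y$. Then $|D|\leq\varphi(k')$, and the $3\varphi(k')$ elements of $Y$ of order $k'$ or $3k'$ lie in regular orbits. So there are at least three such orbits.
\end{proof}

For special groups we need a version of Lemma \ref{colour} in which the group may also permute the colours.

\begin{lemma}\label{twisted}
Let $C$ be a solvable $3'$-group acting faithfully on a set $\Omega$. Suppose that $C$ also acts on a disjoint union of three-element sets $X_i$ $(i\in\Omega)$, with $X_ig=X_{ig}$. Assume that every element of prime order that fixes $i$ acts trivially on $X_i$. Then $C$ has a regular orbit on $X_\Omega=\prod_{i\in\Omega}X_i$.
\end{lemma}
\begin{proof}
For $x\in X_\Omega$ and $\Lambda\subseteq\Omega$, let $x_\Lambda$ be the restriction of $x$ to $\Lambda$. The hypotheses pass to any subgroup acting faithfully on an invariant subset. By a \emph{tower} we mean an iterated wreath product of primitive solvable $3'$-groups, or the trivial group on one point. Every transitive solvable $3'$-group lies in a tower. We prove the following statement.
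\begin{enumerate}
\item[$(\dagger)$] If $C$ lies in a tower $Q$ on $\Omega$, then at least $3|Q|$ elements of $X_\Omega$ have trivial stabilizer in $C$.
\end{enumerate}
We begin with two observations.

\smallskip
(1) \emph{Let $\Omega$ be the disjoint union of $C$-invariant sets $\Sigma_1,\dots,\Sigma_s$. Suppose that $C$ induces on $\Sigma_j$ a subgroup of a tower $Q_j$ for which $(\dagger)$ holds. Then at least $\prod_j(3|Q_j|)$ elements of $X_\Omega$ have trivial stabilizer.}

Indeed, the kernel $K$ of $C$ on $\Omega\setminus\Sigma_1$ is faithful on $\Sigma_1$. So there are at least $3|Q_1|$ elements $y\in X_{\Sigma_1}$ with $\bC_K(y)=1$. For each of them $\bC_C(y)$ is faithful on $\Omega\setminus\Sigma_1$, and we use induction on $s$. Applied to the orbits of $C$, (1) also shows that $(\dagger)$ implies the lemma.

\smallskip
(2) \emph{Let $N\leq C$ and $\bC_N(x)=1$. If $g\in N$ fixes $\Lambda$ pointwise and fixes $x_{\Omega\setminus\Lambda}$, then $g=1$.}

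Otherwise some power of $g$ has prime order. That power acts trivially on $X_i$ for $i\in\Lambda$, and so it fixes $x$.

\smallskip
We prove $(\dagger)$ by induction on $|\Omega|$, the case $|\Omega|=1$ being clear. Write $Q=Q_0\wr P$, where $Q_0$ is a tower of order $a$ and $P$ is primitive on the $r\geq2$ blocks. Let $N=C\cap Q_0^r$ and $\mathcal R=\{x\in X_\Omega\mid\bC_N(x)=1\}$. By (1), $|\mathcal R|\geq(3a)^r$.

Let $h\in P$ have prime order $p$, and let $d=d(h)$ be $r$ minus the number of cycles of $h$, fixed points included. Let $\mathcal B(h)$ be the set of $x\in\mathcal R$ fixed by some element of $C$ with image $h$. Such an element has order $p$, because $\bC_N(x)=1$. We claim that
\begin{equation}\label{bad}
|\mathcal B(h)|\leq3^{-d}|\mathcal R|.
\end{equation}
Let $\Lambda$ be the union of the blocks moved by $h$. Form $\Lambda_1$ from $\Lambda$ by omitting one block from each cycle, so that $\Lambda_1$ consists of $d$ blocks. Divide $\mathcal R$ into classes according to the restriction to $\Omega\setminus\Lambda_1$, and consider the class of some $x\in\mathcal R$. By (2), the stabilizer of $x_{\Omega\setminus\Lambda_1}$ in $N$ is faithful on $\Lambda_1$. So by (1) the class has at least $(3a)^d$ elements.

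Suppose that $x'$ lies in this class and is fixed by $g\in C$ with image $h$. Then $x'$ is determined by $g$ and $x_{\Omega\setminus\Lambda_1}$. Moreover $g$ fixes $x_{\Omega\setminus\Lambda}$, so by (2) it is determined by the permutation it induces on $\Lambda$. As $g^p=1$, there are at most $a^{p-1}$ possibilities for this permutation on each cycle of blocks, and so at most $a^d$ in all. This proves \eqref{bad}.

If $x\in\mathcal R$ and $\bC_C(x)\neq1$, then $x$ lies in some $\mathcal B(h)$, and $\mathcal B(h)$ depends only on $\langle h\rangle$. Since $|Q|=a^r|P|$, statement $(\dagger)$ follows from \eqref{bad} once we show that
\begin{equation}\label{ineq}
\sum_{\langle h\rangle}3^{-d(h)}+3^{1-r}|P|\leq1,
\end{equation}
where the sum is over the subgroups of prime order of $P$.

The group $P$ is affine and $r$ is a prime power. As $3\nmid|P|$, we have $3\nmid r$ and $r\neq4$. For $r=2$, \eqref{ineq} is an equality. For $r=5$, its left side is at most $\frac59+\frac1{81}+\frac{20}{81}<1$. For $r\geq7$ it suffices to find a lower bound $\delta\leq r-3$ for all $d(h)$ such that $10|P|\leq9\cdot3^\delta$. We use that $d(h)$ is at least half the number of moved points, and that $|P|\leq r^{13/4}$ by the P\'alfy--Wolf bound \cite[Corollary 3.6]{MW}.

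If $r$ is prime, take $\delta=(r-1)/2$. Here $|P|\leq r(r-1)$, and $|P|\leq14$ for $r=7$. If $r$ is a proper power of a prime $s\geq5$, then $h$ fixes at most $r/5$ points and $\delta=2r/5$ works. If $r=8$, then $P$ is a Frobenius group of order $56$ and $\delta=4$ works.

Let $r=2^f\geq16$, and let $P_0\leq\GL_f(2)$ be a point stabilizer, so that $\bO_2(P_0)=1$. By Baer's theorem, a transvection in $P_0$ would invert a nontrivial element of odd order. That element would be a product of two transvections and so would have order $3$. Hence $P_0$ has no transvections, $h$ fixes at most $r/4$ points, and we may take $\delta=3r/8$. For $r\geq32$ the P\'alfy--Wolf bound suffices. For $r=16$, the Fitting subgroup of $P_0$ has order dividing $35$ and fixes no nonzero vector, so it has order $5$. Then $|P|\leq320$, which also suffices.
\end{proof}

\section{Main Theorem}\label{sec:main}

We first deal with direct products of semilinear groups. The characteristics and the group order are arbitrary here.

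\begin{theorem}\label{semilinear}
Let $W_1,\dots,W_m$ be finite fields, let $V=W_1\oplus\dots\oplus W_m$, and let $K\leq\Gamma(W_1)\times\dots\times\Gamma(W_m)$. Then there is $v\in V$ with all components nonzero such that $|\bC_K(v)|$ divides $|\bC_K(w)|$ for all $w\in V$. In particular, if $K$ has a $p$-regular orbit for each prime $p$, then it has a regular orbit.
\end{theorem}
\begin{proof}
Replacing a zero component of $w$ by a nonzero one can only shrink the stabilizer. So it suffices to consider vectors in $T=\prod_iW_i^\times$, which we identify with $\prod_i\Gamma_0(W_i)$. The group $K$ acts on the abelian group $T$ by affine maps. The normal subgroup $K_0=K\cap T$ acts by translations, and hence semiregularly. The quotient $A=K/K_0$ embeds in $\prod_i\Gal(W_i)$ and so is abelian. It acts by affine maps on $T/K_0$, and $\bC_K(w)\cong\bC_A(wK_0)$ for all $w\in T$. Now apply Lemma \ref{affine}.
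\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Both assertions are trivial if $|\pi|\leq1$, so let $|\pi|\geq2$. We discard the summands $V_j$ on which $G$ acts trivially. Each remaining $V_j$ is induced from a primitive module. So
\[V=\bigoplus_{i\in\Omega}W_i,\]
where $G$ permutes the $W_i$ with one orbit $\Omega_j$ for each $V_j$, and $H_i=\bN_G(W_i)/\bC_G(W_i)$ is irreducible and primitive on $W_i$. If $q_j=2$ and $i\in\Omega_j$, then $H_i\neq1$, since otherwise $V_j$ would be a permutation module and would have a nonzero fixed vector. Let $N$ be the kernel of $G$ on $\Omega$.

If $q_j>2$, then there is a prime $\ell_j\notin\pi$ dividing $q_j-1$, and Proposition \ref{bigfield} applies because (E2) fails. If $q_j=2$, then Proposition \ref{twofield} applies and provides a prime $\ell_j\notin\pi$. Thus each $H_i$ is semilinear or tame. Moreover $\Omega$ is the disjoint union of two $G$-invariant sets $\Phi$ and $\Sigma$, where $H_i$ is $\ell_j$-flexible for $i\in\Phi\cap\Omega_j$, and $H_i$ is special for $i\in\Sigma$. We take $\Omega_j\subseteq\Phi$ whenever $q_j>2$. So $\Sigma$ is empty under the hypothesis of (b).

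\smallskip
\emph{Step 1. There is $v\in V$ with all components nonzero such that $|\bC_N(v)|$ divides $|\bC_N(w)|$ for all $w\in V$.}

Let $V'$ be the sum of those $W_i$ for which $H_i$ is semilinear, and let $V''$ be the sum of the others. Write $w=w'+w''$ accordingly. Choose $z\in V$ with $|\bC_N(z)|_2$ minimal. For each $W_i\leq V''$ choose $v_i\in W_i^\#$ such that $\bC_{H_i}(v_i)$ is a $2$-subgroup of $\bC_{H_i}(z_i)$, and let $v''$ be the sum of these $v_i$. Then $K=\bC_N(v'')$ fixes $z''$ and induces a $2$-group on $V''$.

Apply Theorem \ref{semilinear} to the group induced by $K$ on $V'$. We obtain $v'\in V'$ with all components nonzero such that $|\bC_K(v')|$ divides $|\bC_K(w')|$ for all $w'\in V'$. Put $v=v'+v''$, so that $\bC_N(v)=\bC_K(v')$.

Let $w\in V$. For odd $p$, a Sylow $p$-subgroup of $\bC_K(w')$ acts trivially on $V''$ and so fixes $w$. Hence $|\bC_N(v)|_p\leq|\bC_N(w)|_p$. For $p=2$ we use $\bC_K(z')\leq\bC_N(z)$ to get
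\[|\bC_N(v)|_2\leq|\bC_N(z)|_2\leq|\bC_N(w)|_2.\]

\smallskip
\emph{Step 2. We may assume in addition that every element of $G$ fixing $v_\Phi=\sum_{i\in\Phi}v_i$ fixes $\Phi$ pointwise.}

Let $\Omega_j\subseteq\Phi$. The map $\gamma$ given by the flexibility of one $H_i$ extends to a $G$-invariant map $\gamma\colon\bigcup_{i\in\Omega_j}W_i^\#\to\{1,\dots,\ell_j\}$, which shows the flexibility of all $H_i$ with $i\in\Omega_j$. By Lemma \ref{colour} there is a map $c\colon\Omega_j\to\{1,\dots,\ell_j\}$ that is preserved only by elements acting trivially on $\Omega_j$. Replace each $v_i$ by a vector $u_i\in W_i^\#$ with $\gamma(u_i)=c(i)$ and $\bC_{H_i}(u_i)\leq\bC_{H_i}(v_i)$. This can only shrink $\bC_N(v)$, and an element fixing the new $v_\Phi$ preserves $c$. Doing this for all $\Omega_j\subseteq\Phi$ completes the step.

\smallskip
If $\Sigma=\emptyset$, then $\bC_G(v)=\bC_N(v)$, and the order of this group divides $|\bC_G(w)|$ for all $w\in V$. This proves (b), and it also proves (a) in this case.

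\smallskip
\emph{Step 3. Proof of \textup{(a)} when $\Sigma\neq\emptyset$.}

Here $3\notin\pi$. As $G$ has a $p$-regular orbit for each $p$, Step 1 gives $\bC_N(v)=1$. Choose a field structure on one $W_i$ in each $G$-orbit in $\Sigma$, and transport it to the other $W_i$ in that orbit. Then $G$ permutes the groups $\Gamma_0(W_i)=T_i\times S_i$, where $T_i$ is a $\pi$-group and $|S_i|=3$. Let $X_i$ be the set of $T_i$-orbits on $W_i^\#$, and let $Y_i$ be the set of $S_i$-orbits. Then $|X_i|=3$, and the natural bijections $W_i^\#\to X_i\times Y_i$ are compatible with the action of $G$.

Let $g\in G$ have prime order and fix $i\in\Sigma$. We claim that $g$ acts trivially on $X_i$. This is clear if the order is at least $5$. If $g$ is an involution, then its Galois part on $W_i=\FF_{2^n}$ has order at most $2$, and so fixes $\FF_4$ because $4\mid n$. Thus $g$ acts on $X_i\cong\FF_4^\times$ as a translation. This translation is trivial since $g^2=1$.

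For $i\in\Sigma$ write $v_i=(x_i,y_i)$. Let $C$ be the stabilizer in $G$ of $v_\Phi$ and of the family $(y_i)_{i\in\Sigma}$. An element of prime order of $C$ acting trivially on $\Sigma$ would lie in $N$ by Step 2, and would fix $v$ by the claim. So $C$ is faithful on $\Sigma$. By Lemma \ref{twisted}, some family $(x_i^*)_{i\in\Sigma}$ has trivial stabilizer in $C$. Let $v^*$ agree with $v$ on $\Phi$ and have components $(x_i^*,y_i)$ on $\Sigma$. Then $\bC_G(v^*)$ lies in $C$ and fixes $(x_i^*)$. Hence $\bC_G(v^*)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Theorem \ref{thmB} shows that (c) implies (b), and clearly (b) implies (a). Examples \ref{ex1}, \ref{ex2} and \ref{ex3} show that (a) fails for every exceptional pair.
\end{proof}

\begin{rem}
Neither complete reducibility nor solvability can be omitted from Theorem \ref{thmB}. The maps $(x,y)\mapsto(ax+by,y)$ of $\FF_7^2$ with $a^3=1$ form a group of order $21$, whose orbit sizes are $1$, $3$ and $7$. For solvability, see Example \ref{ex2}.
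\end{rem}

\section{Appendix}\label{sec:appendix}

Each group in the first three examples is irreducible and has a $p$-regular orbit for each prime $p$, but has no regular orbit. The first is a modification of Wolf's example in \cite[Section 4]{KY}.

\begin{example}\label{ex1}
Assume (E1) or (E3), and let $K=\FF_q$ or $K=\FF_{2^m}$ respectively. Then $K^\times$ is a nontrivial $\pi$-group. Choose a prime $s$ dividing $|K^\times|$ and a prime $t\in\pi\setminus\{s\}$. Put
\[B=\{(b_1,\dots,b_t)\in(K^\times)^t\mid b_1\cdots b_t\text{ has order prime to }t\},\]
and let $G=B\rtimes Z_t$ act on $K^t$, with $Z_t$ shifting the coordinates. The group $B$ induces all of $K^\times$ on each coordinate. It also contains elements of order $s$ supported on any one coordinate. So the coordinates are pairwise nonisomorphic irreducible $\FF_qB$-modules, and $G$ is irreducible.

A vector with no zero coordinate has trivial stabilizer in $B$. It differs from its shift by a diagonal element whose entries have product $1$, so its stabilizer in $G$ has order $t$. A vector with a zero coordinate is fixed by an element of order $s$. Hence there is no regular orbit, but there is a $p$-regular orbit for each $p\neq t$. Finally, the stabilizer of $(0,1,\dots,1)$ consists of the elements $(b,1,\dots,1)$ of $B$, so it is a $t'$-group.
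\end{example}

\begin{example}\label{ex2}
Let $r$ be a prime power, and let $G=\GU_3(r)\leq\GL_3(r^2)$ act on $\FF_{r^4}^3$. This action is irreducible. Write a vector as $v_1+\theta v_2$, with $v_1,v_2\in\FF_{r^2}^3$ and a fixed $\theta\in\FF_{r^4}\setminus\FF_{r^2}$. Its stabilizer is the pointwise stabilizer of $\langle v_1,v_2\rangle$. The pointwise stabilizer of a plane has order $r+1$ if the plane is nondegenerate, and order $r$ otherwise. So there is a $p$-regular orbit for each $p$, and there is no regular orbit.

For $r=2$ the group is solvable of order $2^3\cdot3^4$ and acts over $\FF_{16}$, which settles (E2). For $r=3$ it is nonsolvable of order $2^7\cdot3^3\cdot7$ and acts over $\FF_{81}$, although $(\{2,3,7\},81)$ is not exceptional.
\end{example}

\begin{example}\label{ex3}
Assume that (E4) holds and (E3) fails. Then $3\notin\pi$ and $m\geq5$. Let $W=\FF_{2^m}$, let $T\neq1$ be the subgroup of index $2m+1$ in $W^\times$, and put $H=T\rtimes\Gal(W)$. This is a $\pi$-group of odd order, and it is irreducible because $m$ is prime. The group $\Gal(W)$ has orbits of lengths $1,m,m$ on $W^\times/T$. So $H$ has three orbits on $W^\#$, exactly two of which are regular.

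Let $G=H\wr D_8$ act on $W^4$, where $D_8$ permutes the vertices of a square. This action is irreducible. A vector in a regular orbit must have all its coordinates in regular $H$-orbits. But the stabilizer of such a vector is isomorphic to the stabilizer in $D_8$ of a colouring of the vertices with two colours, which is a nontrivial $2$-group. So there is no regular orbit, and there is a $p$-regular orbit for each odd $p$. Some colouring with three colours has trivial stabilizer in $D_8$. Using all three $H$-orbits on $W^\#$, we therefore get a vector whose stabilizer has odd order.
\end{example}

The last example shows that the conclusion of Theorem \ref{thmB}(b) fails over $\FF_2$ whenever $\{2,5\}\subseteq\pi$.

\begin{example}\label{ex4}
Let $G_0=Z_5\rtimes Z_4\leq\Gamma(\FF_{16})$. It has two orbits of nonzero vectors, with stabilizers of orders $2$ and $4$. Put $G_{j+1}=G_j\wr Z_2$. Then $G_3$ is an irreducible $\{2,5\}$-subgroup of $\GL_{32}(2)$. Say that an orbit has weight $a$ if the $2$-part of the order of its stabilizers is $2^a$. The orbits of $G_{j+1}$ correspond to unordered pairs of orbits of $G_j$. The weight of a pair is the sum of the two weights, increased by $1$ if the two orbits coincide.

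The $5$-regular orbits are those in which no $\FF_{16}$-coordinate is zero. Their weights are $1,2$ for $G_0$ and $3,3,5$ for $G_1$. For $G_2$, one of them has weight $6$ and the others have weight at least $7$. So every $5$-regular orbit of $G_3$ has weight at least $13$.

On the other hand, the zero orbit of $G_0$ has weight $2$. It gives $G_1$ a third orbit of weight $3$. Hence $G_2$ has three orbits of weight $6$, and $G_3$ has an orbit of weight $12$. Thus no orbit size of $G_3$ is a multiple of all the others.
\end{example}

\end{document}
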